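\documentclass[final,3p,times]{elsarticle}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newdefinition{remark}{Remark}[section]
\newproof{proof}{Proof}

\DeclareMathOperator{\re}{Re}
\newcommand{\avg}[1]{\langle #1 \rangle}
\newcommand{\ls}{\lambda^\star}

\begin{document}

\begin{frontmatter}

\title{The sharp time step condition for the maximum principle of the time implicit DGSEM}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Milani, Renac and Ruel proved that the backward Euler discontinuous Galerkin spectral element method (DGSEM) of degree $p$ for one-dimensional linear advection satisfies a maximum principle for the cell averages when the CFL numbers are large enough. We give the necessary and sufficient condition: on any periodic mesh with at least two cells, every CFL number must be at least $\ls_p$, the largest real zero of an explicit polynomial. We prove that $\ls_p<\alpha/p$ for all $p$, with the optimal constant $\alpha=1.1167\ldots$, and we determine $1/\ls_p$ up to an error $O(p^{-1/2})$. We then show that no condition on the time step extends the result to advection oblique to the grid in two or three dimensions. For $p\geq2$ and inflow boundary conditions, the maximum principle fails for every time step on every Cartesian mesh with at least $N_0(p)$ cells in each direction. The extension to nonlinear fluxes in one dimension is also false.
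\end{abstract}

\end{frontmatter}

\section{Introduction}

This paper concerns high-order approximations of the linear conservation law
\begin{equation}\label{eq:pde}
 \partial_tu+\nabla\cdot({\bf c}u)=0\quad\text{in }\Omega\times(0,\infty),\qquad u(\cdot,0)=u_0\quad\text{in }\Omega,
\end{equation}
where $\Omega\subset\mathbb{R}^d$ is a box, ${\bf c}$ is a constant vector with nonnegative components, and the boundary conditions are periodic or of inflow type. If the initial and inflow data take values in $[m,M]$, then so does $u$.

We discretize \eqref{eq:pde} with the discontinuous Galerkin spectral element method (DGSEM) on Gauss-Lobatto nodes \cite{KG10,G13} and the backward Euler method. The relevant discrete property is that the new cell averages lie in $[m,M]$ whenever the old degrees of freedom (DOFs) and the inflow data do. A scheme with this property for all $m\leq M$ will be called maximum principle preserving (MPP). The scaling limiter of Zhang and Shu \cite{ZS10} then brings all the DOFs back into $[m,M]$ without changing the averages.

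Qin and Shu \cite{QS18} found that an implicit discontinuous Galerkin (DG) scheme calls for a \emph{lower} bound on the CFL number. They obtained such bounds for the modal DG scheme in one dimension (1D), with a test function built from a polynomial approximation of the Dirac mass. For the DGSEM, Milani, Renac and Ruel \cite{MRR} proved by an M-matrix argument that for each degree $p$ there is a finite $\lambda_{min}(p)$ above which the 1D scheme is MPP. Their condition is only sufficient. It is evaluated for $p\leq6$ and is not estimated for general $p$, and their experiments suggest that it is too strong for $p=3$ and $p=5$. In two dimensions (2D) they observed violations numerically for $p\leq5$ and some time steps. Counterexamples for particular DG spaces in 2D are given in \cite{LCS18,aug25}. Other work enforces the bounds by changing the scheme, through enriched spaces \cite{LCS18,aug25}, modified quadratures \cite{XS22}, constrained optimization \cite{VXX19}, or graph viscosity and flux limiting \cite{MRR,R25,FR26}. To our knowledge, the time steps for which the unmodified DGSEM is MPP have not been characterized.

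We obtain this characterization here. In 1D the scheme is MPP if and only if the CFL numbers are at least an explicit algebraic number $\ls_p$ (Theorem~\ref{th:1d}). One has $\ls_p\leq\lambda_{min}(p)$, with strict inequality for every odd $p\geq3$. Theorem~\ref{th:size} bounds $\ls_p$ for every degree, with the optimal leading constant, and gives the expansion
\[
 \ls_p=\frac{1.1167\ldots}{p+0.8098\ldots\ln p+1.5057\ldots+O(p^{-1/2})}.
\]
The proofs use a DGSEM analogue of the test function of \cite{QS18}. The new observation is that, after multiplication by an exponential, this function has its critical points at the Gauss-Lobatto nodes. Its sign at the nodes thus controls its sign on the whole cell, and the admissible CFL numbers form a half-line.

We also show that the two structural hypotheses of the theorem in \cite{MRR}, one space dimension and a linear flux, cannot be removed. In 2D with $p\geq2$ and inflow conditions, the scheme is never MPP once the number of cells in each direction exceeds a bound depending on $p$ alone, whatever the cell sizes, the oblique velocity and the time step (Theorem~\ref{th:2d}). The same theorem covers $p=1$ and periodic conditions, where the number of cells has to depend on the CFL numbers. For nonlinear fluxes and $p\geq2$, large time steps violate the maximum principle already in 1D (Proposition~\ref{pr:nonlinear}).

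Section~\ref{sec:space} collects properties of the DGSEM operators. Sections~\ref{sec:1d} and~\ref{sec:2d} treat one and two space dimensions, and Section~\ref{sec:conclusion} concludes. The three-dimensional case is in \ref{app:3d}.

\section{The DGSEM operators in space}\label{sec:space}

\subsection{Function space and quadrature}

Let $p\geq1$, let $\mathbb{P}^p$ be the space of polynomials of degree at most $p$, and let $P_p$ be the Legendre polynomial with $P_p(1)=1$. The Gauss-Lobatto nodes $-1=\xi_0<\dots<\xi_p=1$ of $I=[-1,1]$ are the zeros of $(1-\xi^2)P_p'$. We denote by $\ell_k$ their Lagrange polynomials and by $\omega_k>0$ the quadrature weights, with $\omega_0=\omega_p=\frac{2}{p(p+1)}$. The inner product
\[
 (u,v)=\sum_{k=0}^p\omega_ku(\xi_k)v(\xi_k),\qquad \|u\|^2=(u,u),
\]
equals $\int_Iuv$ when $\deg(uv)\leq2p-1$. We use the same notation for its Hermitian extension and for its tensor products. We write $v\succeq0$ when all nodal values of $v$ are nonnegative. The polynomials
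\[
 \delta_+(\xi)=\frac{\ell_p(\xi)}{\omega_p}=\frac{1+\xi}{2}P_p'(\xi),\qquad \delta_-(\xi)=\delta_+(-\xi)
\]
satisfy $(\delta_\pm,v)=v(\pm1)$. The zeros of $\delta_+$ are $\xi_0,\dots,\xi_{p-1}$, and they are simple. In particular,
\begin{equation}\label{eq:signs}
 \delta_+'(\xi_{p-2})<0<\delta_+'(\xi_{p-1})\qquad\text{for }p\geq2.
\end{equation}

\subsection{The upwind derivative and its resolvent}

Define operators on $\mathbb{P}^p$ by
\[
 Lu=u'+u(-1)\delta_-,\qquad L^*v=-v'+v(1)\delta_+.
\]
The reflection $\xi\mapsto-\xi$ exchanges them. Integration by parts, which is exact for the quadrature \cite{G13}, gives
\begin{equation}\label{eq:sbp}
 (Lu,v)=(u,L^*v),\qquad \re(Lu,u)=\re(L^*u,u)=\tfrac12|u(1)|^2+\tfrac12|u(-1)|^2.
\end{equation}

\begin{lemma}\label{lem:L}
The eigenvalues of $L$ and $L^*$ have positive real parts, and
\begin{equation}\label{eq:powers}
 (L^*)^{-l}1=\frac{(1-\xi)^l}{l!},\qquad 0\leq l\leq p.
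\end{equation}
Moreover, $\pi(L^*)1\neq0$ for every nonzero polynomial $\pi$ of degree at most $p$.
\end{lemma}

\begin{proof}
If $Lu=\mu u$ with $\re\mu\leq0$, then $u(-1)=0$ by \eqref{eq:sbp}. Hence $u'=\mu u$ and $u=0$. Formula \eqref{eq:powers} follows by induction from the definition of $L^*$. The polynomials in \eqref{eq:powers} are linearly independent, so $(L^*)^{-p}\pi(L^*)1\neq0$. \qed
\end{proof}

As in \cite{QS18,MRR}, we invert $z-\partial_\xi$ by a finite sum of derivatives. For $z\in\mathbb{C}$, set
\[
 G_z=\sum_{l=0}^pz^{p-l}\delta_+^{(l)},\qquad Q(z)=z^{p+1}+G_z(1),\qquad W_z=\frac{G_z}{Q(z)},\qquad R(z)=W_z(-1).
\]

\begin{lemma}\label{lem:W}
For $\re z\geq0$ we have $Q(z)\neq0$ and
\begin{equation}\label{eq:W}
 (z+L^*)W_z=\delta_+,\qquad (z+L^*)(1-W_z)=z,\qquad 1-W_z(1)=\frac{z^{p+1}}{Q(z)}.
\end{equation}
Furthermore, $W_0=1$, and $|R(z)|<1$ for $\re z>0$. For real $z>0$ we have $Q(z)>0$, $0<W_z(1)<1$, and $W_z\leq W_z(1)$ on $I$.
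\end{lemma}

\begin{proof}
The sum telescopes to $zG_z-G_z'=z^{p+1}\delta_+$, so $(z+L^*)G_z=Q(z)\delta_+$. The polynomial $G_z$ has degree $p$ if $z\neq0$ and is a nonzero constant if $z=0$. Lemma~\ref{lem:L} therefore gives $Q(z)\neq0$, and \eqref{eq:W} follows since $L^*1=\delta_+$. Testing the first identity in \eqref{eq:W} with $W_z$ yields
\[
 |R(z)|^2+|1-W_z(1)|^2+2\re z\,\|W_z\|^2=1,
\]
which proves the bound on $R$. Every derivative of $P_p$ is a nonnegative combination of Legendre polynomials, so $|P_p^{(l)}|\leq P_p^{(l)}(1)$ on $I$. Since $2\delta_+^{(l)}=(1+\xi)P_p^{(l+1)}+lP_p^{(l)}$, we get $|\delta_+^{(l)}|\leq\delta_+^{(l)}(1)$ on $I$. This gives the claims for $z>0$. \qed
\end{proof}

\section{The time implicit scheme in one space dimension}\label{sec:1d}

\subsection{Fully discrete scheme}

Consider $N_x$ cells of sizes $\Delta x_i$, a velocity $c_x>0$ and a time step $\Delta t>0$. Set
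\[
 \lambda_i=\frac{c_x\Delta t}{\Delta x_i},\qquad z_i=\frac1{2\lambda_i}.
\]
Let $u_i^n$ and $u_i=u_i^{n+1}$ in $\mathbb{P}^p$ be the old and new solutions in cell $i$, written in the reference coordinate. Their nodal values are the DOFs, and $\avg{u_i}=\frac12(u_i,1)$ is the cell average. The scheme of \cite{MRR}, with the upwind flux, is
\[
 \tfrac12(u_i-u_i^n,v)+\lambda_i\big(-(u_i,v')+u_i(1)v(1)-u_{i-1}(1)v(-1)\big)=0\qquad\forall v\in\mathbb{P}^p.
\]
Equivalently,
\begin{equation}\label{eq:1d}
 (z_i+L)u_i=z_iu_i^n+u_{i-1}(1)\delta_-,\qquad 1\leq i\leq N_x.
\end{equation}
For $i=1$, the value $u_{i-1}(1)$ is $u_{N_x}(1)$ in the periodic case and the boundary datum in the inflow case. Testing \eqref{eq:1d} with $W_{z_i}$ and with $1-W_{z_i}$ gives, by \eqref{eq:W},
\begin{subequations}\label{eq:rep}
\begin{align}
 u_i(1)&=z_i(u_i^n,W_{z_i})+R(z_i)\,u_{i-1}(1),\label{eq:trace}\\
 \avg{u_i}&=\tfrac12(u_i^n,1-W_{z_i})+\lambda_i\big(1-R(z_i)\big)u_{i-1}(1).\label{eq:mean}
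\end{align}
\end{subequations}
Since $|R(z_i)|<1$, the scheme has a unique solution. It is linear and preserves constants, so it is MPP if and only if nonnegative DOFs and inflow data give nonnegative averages.

\subsection{Necessary and sufficient condition for the maximum principle}

The polynomials
\[
 {\cal D}_{pk}(\lambda)=\sum_{l=0}^p(2\lambda)^l\ell_p^{(l)}(\xi_k),\qquad 0\leq k\leq p-1,
\]
appear in \cite{MRR} with the same notation. They vanish at $\lambda=0$ and have positive leading coefficients. We define
\begin{equation}\label{eq:def}
 \ls_p=\text{the largest real zero of }\prod_{k=0}^{p-1}{\cal D}_{pk}.
\end{equation}
Then $\ls_1=0$. For $p\geq2$ we have $\ls_p>0$, because ${\cal D}_{p,p-2}(\lambda)<0$ for small $\lambda>0$ by \eqref{eq:signs}. For $z>0$ we also introduce
\[
 H_z(\xi)=\int_\xi^\infty e^{-z(1+s)}\delta_+(s)\,ds.
\]

\begin{lemma}\label{lem:halfline}
Let $\lambda>0$ and $z=1/(2\lambda)$. The following are equivalent:
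\[
 \text{(a) }\lambda\geq\ls_p;\qquad\text{(b) }W_z\succeq0;\qquad\text{(c) }H_z\geq0\text{ on }I.
\]
If $H_z>0$ on $I$, then $\lambda>\ls_p$.
\end{lemma}

\begin{proof}
Repeated integration by parts gives $G_z(\xi)=z^{p+1}e^{z(1+\xi)}H_z(\xi)$, and by definition $\omega_pG_z(\xi_k)=z^p{\cal D}_{pk}(\lambda)$. Hence $W_z(\xi_k)$, $H_z(\xi_k)$ and ${\cal D}_{pk}(\lambda)$ have the same sign for $k<p$. Since $W_z(1)>0$, (a) implies (b).

The derivative $H_z'=-e^{-z(1+\xi)}\delta_+$ vanishes only at nodes. Thus $H_z$ is monotone between consecutive nodes, and (b) implies (c).

Assume (c). We also have $H_z>0$ on $[1,\infty)$. For $0<\varepsilon<z$ and $\xi\in I$,
\[
 H_{z-\varepsilon}(\xi)=-\int_\xi^\infty e^{\varepsilon(1+s)}H_z'(s)\,ds
 =e^{\varepsilon(1+\xi)}H_z(\xi)+\varepsilon\int_\xi^\infty e^{\varepsilon(1+s)}H_z(s)\,ds>0.
\]
So no ${\cal D}_{pk}$ has a zero larger than $\lambda$, which is (a). If $H_z>0$ on $I$, then $\lambda$ is not a zero either. \qed
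\end{proof}

\begin{theorem}\label{th:1d}
Let $p\geq1$. On any periodic mesh with $N_x\geq2$ cells, the scheme \eqref{eq:1d} is MPP if and only if
\[
 \lambda_i\geq\ls_p\qquad\text{for all }1\leq i\leq N_x.
\]
With an inflow condition, it is MPP if and only if $\lambda_i\geq\ls_p$ for all $1\leq i\leq N_x-1$.
\end{theorem}

\begin{proof}
Let $\rho=\prod_iR(z_i)\in(-1,1)$ in the periodic case and $\rho=0$ in the inflow case.

Assume the condition, and take nonnegative data. In every cell to which the condition applies, Lemma~\ref{lem:halfline} gives $(u_i^n,W_{z_i})\geq0$ and $R(z_i)\geq0$. Iterating \eqref{eq:trace} around the mesh, or back to the inflow boundary, shows that $(1-\rho)u_{i-1}(1)\geq0$ for $1\leq i\leq N_x$. By Lemma~\ref{lem:W}, $1-W_{z_i}>0$ on $I$. Hence $\avg{u_i}\geq0$ by \eqref{eq:mean}.

Conversely, let the condition fail in cell $i$, so that $W_{z_i}(\xi_k)<0$ for some $k$. Take $u_i^n=\ell_k$ and all other data equal to zero. Then \eqref{eq:trace} gives $(1-\rho)u_i(1)=z_i\omega_kW_{z_i}(\xi_k)<0$. The next cell has zero data, so its new average is negative by \eqref{eq:mean}. \qed
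\end{proof}

Table~\ref{tab:values} compares $\ls_p$ with the bound of \cite{MRR}. For instance, $\ls_3=\big(3\sqrt5-5+\sqrt{10+30\sqrt5}\big)/60$.

\begin{table}[ht]
\centering
\caption{The exact threshold \eqref{eq:def} and the sufficient bound of \cite{MRR}, rounded to four digits.}\label{tab:values}
\begin{tabular}{lllllll}
\hline
$p$ & 1 & 2 & 3 & 4 & 5 & 6\\
\hline
$\ls_p$ & 0 & 0.25 & 0.1748 & 0.1503 & 0.1363 & 0.1097\\
$\lambda_{min}(p)$ & 0 & 0.25 & 0.1951 & 0.1503 & 0.1476 & 0.1100\\
\hline
\end{tabular}
\end{table}

\begin{remark}[Comparison with the M-matrix conditions]
The conditions defining $\lambda_{min}(p)$ in \cite{MRR} include ${\cal D}_{pk}\geq{\cal D}_{p0}\geq0$ for all $k$, so $\ls_p\leq\lambda_{min}(p)$. The expansion of $P_p$ at $-1$ gives
\[
 {\cal D}_{p0}(\lambda)=\frac1{p(p+1)}\sum_{l=1}^p\frac{(-1)^{p-l}(p+l)!}{(p-l)!\,(l-1)!}\lambda^l
 =\frac{\lambda}{(p+1)!}\int_0^\infty e^{-t}t^{p+1}(\lambda t-1)^{p-1}dt,
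\]
which is positive for $\lambda>0$ when $p$ is odd. For odd $p\geq3$, some $k$ thus satisfies ${\cal D}_{pk}(\ls_p)=0<{\cal D}_{p0}(\ls_p)$. The conditions of \cite{MRR} then fail in a neighborhood of $\ls_p$, and $\ls_p<\lambda_{min}(p)$.
\end{remark}

\subsection{Dependence on the polynomial degree}

Let $\theta=1.5434\ldots$ be the positive root of $\theta\tanh(\theta/2)=1$, and set
\[
 S=\sinh\theta=2.2334\ldots,\qquad C=\cosh\theta=2.4470\ldots,\qquad \nu=p+\tfrac12.
\]
Note that $\theta S=1+C$. With $g(s)=\frac{1+s}{2}e^{-z(1+s)}$ we have $H_z(\xi)=\int_\xi^\infty gP_p'$. An integration by parts gives
\begin{equation}\label{eq:split}
 H_z(\xi)=A_z-B_z(\xi),\qquad A_z=-\int_1^\infty g'P_p,\qquad B_z(\xi)=g(\xi)P_p(\xi)+\int_\xi^1g'P_p.
\end{equation}
By Lemma~\ref{lem:halfline}, the threshold is found by comparing $A_z$ with $\max_IB_z$.

\begin{lemma}\label{lem:A}
If $z=(p+\gamma)/S$ with $\gamma\geq0$, then
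\begin{equation}\label{eq:Alow}
 A_z\geq\frac p\nu\,\frac{1+C}{2\sqrt C}\,e^{-(\gamma-1/2)\theta}.
\end{equation}
As $p\to\infty$, uniformly for $0\leq\gamma\leq\ln p$,
\begin{equation}\label{eq:Aasy}
 A_z=\frac{1+C}{2\sqrt C}\,e^{-(\gamma-1/2)\theta}\Big(1+O\Big(\frac{\ln^2p}{p}\Big)\Big).
\end{equation}
\end{lemma}

\begin{proof}
We use two classical expressions of the modified Bessel function \cite[\S10.32, \S10.47, \S10.49]{DLMF}:
\[
 K_\nu(z)=\frac12\int_{\mathbb{R}}e^{\nu t-z\cosh t}dt=\sqrt{\frac{\pi}{2z}}\,e^{-z}\sum_{l=0}^p\frac{(p+l)!}{2^l\,l!\,(p-l)!}\,z^{-l}.
\]
The coefficient of $z^{-l}$ in the sum is $P_p^{(l)}(1)$. With $E(t)=\nu t-z(1+\cosh t)$, it follows that
\[
 z\int_1^\infty e^{-z(1+s)}P_p(s)\,ds=\sqrt{\frac z{2\pi}}\int_{\mathbb{R}}e^{E(t)}dt.
\]
The derivative of the left-hand side with respect to $z$ is $-2A_z$. Differentiating the right-hand side and using $\int_{\mathbb{R}}(\nu-z\sinh t)e^{E}dt=0$, we obtain
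\begin{equation}\label{eq:Aint}
 A_z=\sqrt{\frac z{8\pi}}\int_{\mathbb{R}}\Big(1+\cosh t-\frac{\sinh t}{2\nu}\Big)e^{E(t)}dt.
\end{equation}

The factor in parentheses is at least $\frac p\nu(1+\cosh t)$. From $\nu=zS-(\gamma-\frac12)$ and $\theta S=1+C$ we get $E(\theta)=-(\gamma-\frac12)\theta$. The geometric mean of the values of $(1+\cosh t)e^{E(t)}$ at $t=\theta\pm\tau$ is
\[
 (C+\cosh\tau)\,e^{E(\theta)}e^{-2zC\sinh^2(\tau/2)}.
\]
Since $C<3$,
\[
 C+\cosh\tau-(1+C)\cosh\tfrac\tau2=\big(\cosh\tfrac\tau2-1\big)\big(2\cosh\tfrac\tau2+1-C\big)\geq0.
\]
Symmetrizing the integral about $\theta$ and using the inequality of arithmetic and geometric means therefore gives
\[
 A_z\geq\frac p\nu\sqrt{\frac z{8\pi}}\,(1+C)e^{E(\theta)}\int_{\mathbb{R}}\cosh\tfrac\tau2\,e^{-2zC\sinh^2(\tau/2)}d\tau.
\]
The last integral equals $\sqrt{2\pi/(zC)}$, which proves \eqref{eq:Alow}.

The strictly concave function $E$ is maximal at the point $t_0$ with $\sinh t_0=\nu/z$. For $0\leq\gamma\leq\ln p$ we have $t_0=\theta+O(\ln p/p)$, and so $E(t_0)=E(\theta)+O(\ln^2p/p)$. Laplace's method applies to \eqref{eq:Aint} uniformly, since $E(t)=z(t\sinh t_0-1-\cosh t)$ and $t_0$ stays bounded. It gives
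\[
 A_z=\frac{1+\cosh t_0}{2\sqrt{\cosh t_0}}\,e^{E(t_0)}\big(1+O(1/p)\big),
\]
and \eqref{eq:Aasy} follows. \qed
\end{proof}

\begin{lemma}\label{lem:B}
For all $z>0$ we have $|B_z|\leq1/(ez)$ on $I$. As $p\to\infty$, uniformly for $p/3\leq z\leq p$,
\begin{equation}\label{eq:Basy}
 \max_IB_z=\frac1{\sqrt{\pi p}}\Big(\frac3{8ez}\Big)^{3/4}\big(1+O(p^{-1/2})\big).
\end{equation}
\end{lemma}

\begin{proof}
Since $|P_p|\leq1$ on $I$ and $g(-1)=0$, we have $|B_z|\leq\int_{-1}^\infty|g'|=2\max g=1/(ez)$.

For \eqref{eq:Basy} we use the following estimates \cite[Theorems 7.3.3, 7.32.2 and 8.21.13]{Sz}. They hold uniformly for $-1<\xi<1$ and $1/p\leq\varphi\leq\pi-1/p$:
\begin{gather}
 |P_p(\xi)|\leq\sqrt{\frac2{\pi p}}\,(1-\xi^2)^{-1/4},\qquad P_p'(\xi)=O(p^{1/2})(1-\xi^2)^{-3/4},\label{eq:bern}\\
 P_p(\cos\varphi)=\sqrt{\frac2{\pi p\sin\varphi}}\Big(\cos\big(\nu\varphi-\tfrac\pi4\big)+O\Big(\frac1{p\sin\varphi}\Big)\Big).\label{eq:darb}
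\end{gather}
Write $y=1+\xi$. By Legendre's equation, $\Pi=-(1-\xi^2)P_p'/(p(p+1))$ is the primitive of $P_p$ vanishing at $1$, and $\Pi=O(p^{-3/2}y^{1/4})$ by \eqref{eq:bern}. Also $g'=O(e^{-zy/2})$ and $g''=O(ze^{-zy/2})$. Hence, uniformly on $I$,
\[
 \int_\xi^1g'P_p=-g'(\xi)\Pi(\xi)-\int_\xi^1g''\Pi=O(p^{-3/2}z^{-1/4})=O(p^{-7/4}).
\]
The main term in \eqref{eq:Basy} is of order $p^{-5/4}$, so it remains to prove \eqref{eq:Basy} with $gP_p$ in place of $B_z$.

For $y\geq1$ we have $|gP_p|\leq e^{-z}$. For $y\leq1$, \eqref{eq:bern} gives
\[
 |gP_p|\leq\frac1{\sqrt{\pi p}}\Big(\frac y2\Big)^{3/4}e^{-zy}\Big(1-\frac y2\Big)^{-1/4}
 =\frac1{\sqrt{\pi p}}\Big(\frac y2\Big)^{3/4}e^{-zy}+O(p^{-9/4}).
\]
The function $(y/2)^{3/4}e^{-zy}$ has the maximum $(3/(8ez))^{3/4}$ at $y=3/(4z)$, which gives the upper bound. For the lower bound, choose $\varphi=\sqrt{3/(2z)}+O(1/p)$ such that $\cos(\nu\varphi-\frac\pi4)=(-1)^p$, and take $\xi=-\cos\varphi$. Then $y=\frac3{4z}(1+O(p^{-1/2}))$. By \eqref{eq:darb} and parity, $P_p(\xi)$ is positive and equals the bound in \eqref{eq:bern} up to a factor $1+O(p^{-1/2})$. \qed
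\end{proof}

\begin{theorem}\label{th:size}
Let $\alpha=\frac12\sinh\theta=1.1167\ldots$ For every $p\geq1$,
\begin{equation}\label{eq:upper}
 \ls_p<\frac{\alpha}{p+(1+\ln p)/\theta}<\frac\alpha p.
\end{equation}
As $p\to\infty$,
\begin{equation}\label{eq:expansion}
 \frac{\alpha}{\ls_p}=p+\frac5{4\theta}\ln p+\beta+O(p^{-1/2}),\qquad
 \beta=\frac12+\frac1\theta\ln\bigg(\frac{(1+C)\sqrt\pi}{2\sqrt C}\Big(\frac{8e}{3S}\Big)^{3/4}\bigg)=1.5057\ldots
\end{equation}
In particular, $\alpha$ is the smallest constant such that the condition $\min_i\lambda_i\geq\alpha/p$ makes the scheme MPP for all $p$.
\end{theorem}

\begin{proof}
The value $z=(p+\gamma)/S$ corresponds to $\lambda=\alpha/(p+\gamma)$. First take $\gamma=(1+\ln p)/\theta>\frac12$. Since $\frac{1+C}{2\sqrt C}e^{\theta/2}=2.383\ldots>S$, inequality \eqref{eq:Alow} and Lemma~\ref{lem:B} give
\[
 A_z>\frac p\nu\,\frac S{ep}=\frac S{e\nu}>\frac1{ez}\geq\max_IB_z.
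\]
Thus $H_z>0$ on $I$, and \eqref{eq:upper} follows from Lemma~\ref{lem:halfline}.

Next, \eqref{eq:Aasy} and \eqref{eq:Basy} give, uniformly for $0\leq\gamma\leq\ln p$,
\[
 \ln\frac{A_z}{\max_IB_z}=\theta\Big(\frac5{4\theta}\ln p+\beta-\gamma\Big)+O(p^{-1/2}).
\]
By \eqref{eq:split} and Lemma~\ref{lem:halfline}, the left-hand side is nonnegative exactly when $p+\gamma\leq\alpha/\ls_p$. As $5/(4\theta)<1$, the right-hand side changes sign within this range of $\gamma$ when $p$ is large. This proves \eqref{eq:expansion}. The last claim follows from $p\ls_p\to\alpha$ and Theorem~\ref{th:1d}. \qed
\end{proof}

\subsection{Nonlinear fluxes}

For $\partial_tu+\partial_xf(u)=0$ with $f'>0$, the upwind DGSEM with collocated flux reads
\begin{equation}\label{eq:nl}
 \frac{\Delta x_i}{2\Delta t}(u_i-u_i^n)+L\,{\cal I}f(u_i)=f\big(u_{i-1}(1)\big)\delta_-,
\end{equation}
where ${\cal I}$ denotes interpolation at the nodes. One might expect a lower bound on $\Delta t\inf f'/\Delta x_i$ to make this scheme MPP. It does not.

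\begin{proposition}\label{pr:nonlinear}
Let $p\geq2$, and let $f\in{\cal C}^2(\mathbb{R})$ be a non-affine flux with $\inf f'>0$. On any mesh with an inflow condition, there are data for which \eqref{eq:nl} violates the maximum principle for the cell averages for all large enough $\Delta t$.
\end{proposition}

\begin{proof}
After shifting $u$ and $f$ and rescaling time, we may assume $f(0)=0$, $f'(0)=1$ and $f''(0)\neq0$. Let $\varepsilon=\pm1$ be the sign of $f''(0)$. Take $u_1^n=\varepsilon\ell_p$ and all other data equal to zero. With $z=\Delta x_1/(2\Delta t)$, the polynomial $v={\cal I}f(u_1)$ solves
\[
 v=zL^{-1}\big(\varepsilon\ell_p-{\cal I}f^{-1}(v)\big).
\]
For small $z$ the right-hand side is a contraction, so $v$ exists, is unique, and is $O(z)$. Since $f^{-1}(v)=v-\frac12f''(0)v^2+o(v^2)$, we get
\[
 v=\varepsilon zL^{-1}\ell_p-\varepsilon z^2L^{-2}\ell_p+O(z^3).
\]
By \eqref{eq:powers} and $p\geq2$, both $(L^{-1}\ell_p,1)$ and $(L^{-2}\ell_p,1)$ vanish. Hence
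\[
 \avg{u_1}=-\tfrac14f''(0)\,\|L^{-1}\ell_p\|^2z^2+o(z^2).
\]
For small $z$ this has the sign of $-\varepsilon$, while the data lie between $0$ and $\varepsilon$. \qed
\end{proof}

\section{The time implicit scheme in two space dimensions}\label{sec:2d}

\subsection{Fully discrete scheme}

Consider a Cartesian mesh with $N_x\times N_y$ cells of sizes $\Delta x_i\times\Delta y_j$. We assume $c_x,c_y>0$, since otherwise the scheme decouples into 1D schemes. The CFL numbers are $\lambda_{x_i}=c_x\Delta t/\Delta x_i$ and $\lambda_{y_j}=c_y\Delta t/\Delta y_j$. In reference coordinates $(\xi,\eta)$, the new solution $u_{ij}\in\mathbb{P}^p\otimes\mathbb{P}^p$ of the scheme in \cite{MRR} satisfies
\begin{equation}\label{eq:2d}
 (\sigma+a_iL_\xi+b_jL_\eta)u_{ij}=q_{ij}+a_i\delta_-(\xi)\,u_{i-1,j}(1,\eta)+b_j\delta_-(\eta)\,u_{i,j-1}(\xi,1),
\end{equation}
with $\sigma=1$, $a_i=2\lambda_{x_i}$, $b_j=2\lambda_{y_j}$ and $q_{ij}=u_{ij}^n$. The subscript of $L$ indicates the variable on which it acts.

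We study \eqref{eq:2d} for general families of coefficients $\sigma\geq0$, $a_i>0$, $b_j>0$, with $i$ and $j$ ranging over finite or infinite intervals of $\mathbb{Z}$. The operator on the left is invertible by Lemma~\ref{lem:L}. If $q$ is supported in one cell $(i_0,j_0)$, there is thus a unique solution that vanishes for $i<i_0$ and for $j<j_0$. We call it the \emph{forward solution}. The family is called \emph{positive} if the forward solution has nonnegative cell averages for every such $q\succeq0$. A scheme with inflow conditions that is MPP defines a positive family. Positivity is preserved when the index intervals are shrunk and when all coefficients are multiplied by the same positive number.

We will also use the standard energy estimate. Test \eqref{eq:2d} with $u_{ij}/(a_ib_j)$. By \eqref{eq:sbp}, the terms in the $\xi$ direction are at least $\big(\|u_{ij}(1,\cdot)\|^2-\|u_{i-1,j}(1,\cdot)\|^2\big)/(2b_j)$, and similarly in the $\eta$ direction. Summation gives
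\begin{equation}\label{eq:energy}
 \sigma\sum_{i,j}\frac{\|u_{ij}\|^2}{a_ib_j}\leq\sum_{i,j}\frac{(q_{ij},u_{ij})}{a_ib_j}
\end{equation}
for forward solutions and for periodic solutions. The estimate also holds for square summable solutions on $\mathbb{Z}^2$ when the $a_i$ and $b_j$ lie in a compact subset of $(0,\infty)$.

\subsection{The adjoint problem in a column of cells}

As in \cite{LCS18,XS22}, we express a cell average through the solution of an adjoint problem. Here we follow this solution along a whole column of cells. For the cells $(0,j)$ with $j\leq0$, define $\phi_j\in\mathbb{P}^p\otimes\mathbb{P}^p$ by
\begin{equation}\label{eq:adj}
 (\sigma+a_0L_\xi^*+b_jL_\eta^*)\phi_j=
 \begin{cases}1,&j=0,\\ b_j\delta_+(\eta)\,\phi_{j+1}(\xi,-1),&j<0.\end{cases}
\end{equation}
Let $q$ be supported in the cell $(0,j)$. Test \eqref{eq:2d} in each cell $(0,r)$, $j\leq r\leq0$, with $\phi_r/b_r$ and add the results. The interface terms cancel, and the forward solution satisfies
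\begin{equation}\label{eq:dual}
 b_0^{-1}(u_{00},1)=b_j^{-1}(q_{0j},\phi_j).
\end{equation}
Hence $\phi_j\succeq0$ for all $j\leq0$ if the family is positive.

The operators $Z_j=(\sigma+a_0L_\xi^*)/b_j$ commute with $L_\eta^*$ and have their spectra in $\re z>0$. We may therefore substitute them for $z$ in the rational identities \eqref{eq:W}. With $\psi=\phi_0(\cdot,-1)$, this gives
\begin{equation}\label{eq:phi}
 \phi_0(\cdot,\eta)=(b_0Z_0)^{-1}\big(1-W_{Z_0}(\eta)\big)1,\qquad \phi_{-1}(\cdot,\eta)=W_{Z_{-1}}(\eta)\,\psi.
\end{equation}

\begin{lemma}\label{lem:nonzero}
None of the polynomials $\psi$, $\phi_0(1,\cdot)$ and $\phi_{-1}(\cdot,\xi_l)$, $0\leq l\leq p$, is identically zero.
\end{lemma}

\begin{proof}
We have $\psi=(b_0Z_0)^{-1}(1-R(Z_0))1$, and $1-R(Z_0)$ is invertible by Lemma~\ref{lem:W}. So $\psi\neq0$. By \eqref{eq:W} and \eqref{eq:phi}, $\phi_0(\cdot,1)=b_0^{-1}Z_0^pQ(Z_0)^{-1}1\neq0$. Exchanging the roles of the two variables gives $\phi_0(1,\cdot)\neq0$.

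Finally, functions of $L^*_\xi$ commute, so $\phi_{-1}(\cdot,\xi_l)$ is the image of $G_{Z_{-1}}(\xi_l)1$ under an invertible operator. The polynomial $z\mapsto G_z(\xi_l)$ has degree at most $p$ and a nonzero constant term. Lemma~\ref{lem:L} shows that $G_{Z_{-1}}(\xi_l)1\neq0$. \qed
\end{proof}

\begin{lemma}\label{lem:local}
For $p\geq2$ there is $\varepsilon_p>0$, depending only on $p$, with the following property. If a positive family contains the cells $(i,j)$ and $(i,j+1)$, then $b_j\geq\varepsilon_p(\sigma+a_i)$. If it contains $(i,j)$ and $(i+1,j)$, then $a_i\geq\varepsilon_p(\sigma+b_j)$.
\end{lemma}

\begin{proof}
By symmetry and translation it suffices to prove the first claim for $(i,j)=(0,-1)$. Let $Z=Z_{-1}$ and $\varepsilon=b_{-1}/(\sigma+a_0)$. The operators $t+(1-t)L^*$, $0\leq t\leq1$, have uniformly bounded inverses, so $\|Z^{-1}\|=O(\varepsilon)$. All constants in this proof depend only on $p$.

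For $l<p$ we have $\delta_+(\xi_l)=0$. Thus $z^2W_z(\xi_l)$ is analytic at $z=\infty$, with value $\delta_+'(\xi_l)$. Set $v=Z^{-2}\psi$, which is nonzero by Lemma~\ref{lem:nonzero}. For small $\varepsilon$, \eqref{eq:phi} gives
\[
 \phi_{-1}(\xi_k,\xi_l)=\delta_+'(\xi_l)\,v(\xi_k)+O(\varepsilon)\max_r|v(\xi_r)|.
\]
Choose $k$ so that $|v(\xi_k)|$ is maximal. If $\varepsilon$ is below a constant $\varepsilon_p$, then by \eqref{eq:signs} the values for $l=p-2$ and $l=p-1$ have opposite signs. This contradicts $\phi_{-1}\succeq0$. \qed
\end{proof}

\subsection{Failure of the maximum principle}

\begin{proposition}\label{pr:plane}
Let $p\geq1$ and $\sigma\geq0$. A family indexed by $\mathbb{Z}^2$ whose coefficients $a_i$ and $b_j$ lie in a compact subset of $(0,\infty)$ is not positive.
\end{proposition}

\begin{proof}
Suppose that the family is positive, and set $z_j=\sigma/b_j$.

\emph{Step 1: $W_{z_j}(\xi_l)>0$ for all $j$ and $l$.} If $\sigma=0$, then $W_{z_j}=1$. Let $\sigma>0$. By translation it suffices to treat $j=-1$. Let $u$ be the forward solution for the datum $q_{0,-1}=\ell_l(\eta)$, and put
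\[
 v_j^N(\eta)=\sum_{i=0}^Na_i^{-1}\big(u_{ij}(\cdot,\eta),1\big).
\]
Test \eqref{eq:2d} with $1/a_i$ in the variable $\xi$ and sum over $0\leq i\leq N$. Since $q_{0j}$ does not depend on $\xi$,
\[
 (\sigma+b_jL)v_j^N=2a_0^{-1}q_{0j}+b_jv_{j-1}^N(1)\delta_--u_{Nj}(1,\cdot),\qquad v_{-2}^N=0.
\]
By \eqref{eq:energy}, $u_{Nj}\to0$ as $N\to\infty$. So $v_{-1}^N$ and $v_0^N$ converge to the solution of a 1D scheme of the form \eqref{eq:1d}, and \eqref{eq:rep} yields
\[
 \sum_{i\geq0}a_i^{-1}(u_{i0},1)=\frac{1-R(z_0)}{z_0}\,\frac{2\omega_l}{a_0b_{-1}}\,W_{z_{-1}}(\xi_l).
\]
All terms on the left are nonnegative. By \eqref{eq:dual}, the term $i=0$ is a positive multiple of $(\phi_{-1}(\cdot,\xi_l),1)$. This number is positive, because $\phi_{-1}(\cdot,\xi_l)\succeq0$ is nonzero by Lemma~\ref{lem:nonzero}. Hence $W_{z_{-1}}(\xi_l)>0$.

\emph{Step 2: elimination of the variable $\eta$.} By Step 1, $R(z_j)>0$. Define numbers $r_j>0$ and polynomials $w_j$, for $j\leq0$, by
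\[
 r_0=1,\qquad r_{j-1}=r_j/R(z_{j-1}),\qquad w_j(\eta)=r_jW_{z_j}(-\eta).
\]
The nodal values of $w_j$ are positive and $w_{j-1}(1)=r_j$. Reflecting \eqref{eq:W} gives $(z_j+L)w_j=r_j\delta_-$. Introduce the polynomials in $\xi$
\[
 s_j(\xi)=b_j^{-1}\big(\phi_j(\xi,\cdot),w_j\big),\qquad t_j(\xi)=r_j\phi_j(\xi,-1),\qquad j\leq0,
\]
and the constant $t_1=b_0^{-1}(w_0,1)$. Then $s_j\succeq0$ and $t_j\succeq0$. Testing \eqref{eq:adj} with $w_j/b_j$ in the variable $\eta$ gives $a_0L^*s_j+t_j=t_{j+1}$. Therefore
\begin{equation}\label{eq:sum}
 a_0L^*\sum_{j=-N}^0s_j=t_1-t_{-N}.
\end{equation}

\emph{Step 3: passage to the limit.} Test \eqref{eq:sum} with $1+\xi\succeq0$, which satisfies $L(1+\xi)=1$. We obtain $a_0\sum_{j=-N}^0(s_j,1)\leq2t_1$. So the series $s=\sum_{j\leq0}s_j$ converges at every node, and $s_j\to0$ as $j\to-\infty$. Keeping only the node $\eta=-1$ in the definition of $s_j$, we find
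\[
 s_j(\xi_k)\geq\omega_0b_j^{-1}W_{z_j}(1)\,t_j(\xi_k)\geq0.
\]
The $b_j$ and $z_j$ are bounded, and $W_z(1)$ is positive and continuous for $z\geq0$. Hence $t_j\to0$ as well.

Now \eqref{eq:sum} gives $a_0L^*s=t_1$, so $s=t_1(1-\xi)/a_0$ by \eqref{eq:powers}. In particular $s(1)=0$. As every $s_j(1)$ is nonnegative, $s_0(1)=0$. Since $\phi_0\succeq0$ and $w_0$ has positive nodal values, $\phi_0(1,\cdot)=0$. This contradicts Lemma~\ref{lem:nonzero}. \qed
\end{proof}

\begin{theorem}\label{th:2d}
Let $c_x,c_y>0$.
\begin{enumerate}
\item[(i)] For every $p\geq2$ there is an integer $N_0(p)$, depending only on $p$, such that the 2D scheme with inflow conditions is not MPP for any $\Delta t>0$ on any Cartesian mesh with $N_x,N_y\geq N_0(p)$.
\item[(ii)] For every $p\geq1$ and $\Lambda\geq1$ there is an integer $N_1(p,\Lambda)$ such that the 2D scheme, with periodic or inflow conditions, is not MPP if $N_x,N_y\geq N_1(p,\Lambda)$ and all $\lambda_{x_i},\lambda_{y_j}$ lie in $[1/\Lambda,\Lambda]$.
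\end{enumerate}
\end{theorem}

\begin{proof}
(i) Otherwise there is a sequence of finite positive families with $N_x,N_y\to\infty$. In each of them, delete the last row and the last column, give the index $(0,0)$ to a central cell, and rescale so that $a_0=1$. Lemma~\ref{lem:local}, applied before the deletion, shows that the remaining coefficients satisfy
\[
 0\leq\sigma\leq\varepsilon_p^{-1},\qquad \varepsilon_p\leq b_j\leq\varepsilon_p^{-1},\qquad \varepsilon_p^2\leq a_i\leq\varepsilon_p^{-2}.
\]
Along a diagonal subsequence, all coefficients converge to those of a family indexed by $\mathbb{Z}^2$, possibly with $\sigma=0$. Each cell average of a forward solution depends continuously on finitely many coefficients. The limit family is therefore positive, contrary to Proposition~\ref{pr:plane}.

(ii) We argue in the same way with $\sigma=1$, the bounds on $a_i$ and $b_j$ now holding by assumption. Only the periodic case needs an additional argument. Fix $q\succeq0$ supported in one cell. The periodic solutions have nonnegative averages, and their $\ell^2$ norms over a period are bounded by \eqref{eq:energy}. A subsequence converges in every cell to a square summable solution for the limit family. By \eqref{eq:energy} again, the forward solution is square summable, and square summable solutions are unique. So the limit is the forward solution. The limit family is positive, which is again impossible. \qed
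\end{proof}

\begin{remark}[The hypotheses of part (i) are needed]
Write the scheme on a fixed mesh, with periodic or homogeneous inflow conditions, as $(1+\Delta t{\cal A})u=u^n$, where ${\cal A}={\cal A}_x\otimes1+1\otimes{\cal A}_y$.

For $p=1$, nonnegative DOFs give nonnegative averages when $\Delta t$ is small. Indeed, by Theorem~\ref{th:1d} the weight of a DOF in a 1D cell average is nonnegative for all $\Delta t>0$. So it vanishes identically or its first nonzero Taylor coefficient at $\Delta t=0$ is positive. The Taylor coefficients of a 2D weight are the binomial convolution of those of two 1D weights, and they have the same property.

On a periodic mesh, the scheme is MPP when $\Delta t$ is large. Indeed, if ${\cal A}u=0$, the computation leading to \eqref{eq:energy} shows that $u$ has no jumps. Then $u$ is a single polynomial in $c_yx-c_xy$, and it is constant by periodicity. Since ${\cal A}$ is accretive, $(1+\Delta t{\cal A})^{-1}$ converges as $\Delta t\to\infty$ to the orthogonal projection onto the constants, whose entries are positive. By part (ii), the CFL number required on uniform meshes of fixed aspect ratio tends to infinity with the number of cells.
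\end{remark}

\section{Concluding remarks}\label{sec:conclusion}

In one dimension, the backward Euler DGSEM satisfies the maximum principle for the cell averages exactly when the CFL numbers are at least $\ls_p$. The rule $\lambda_i\geq\alpha/p$, with $\alpha=1.1167\ldots$, is sufficient for every degree, and its constant is optimal. No mesh-independent rule of this kind exists for oblique advection in two dimensions, and for $p\geq2$ none exists in three dimensions or for nonlinear fluxes. A modification of the scheme, such as those in \cite{MRR,R25,FR26}, is therefore necessary in these cases.

Two questions are not settled here. The integer $N_0(p)$ comes from a compactness argument, and we have no explicit bound for it. Also, \eqref{eq:expansion} shows that $\ls_p$ decreases strictly for large $p$, but we have not proved this for all $p\geq2$.

\appendix

\section{Three space dimensions}\label{app:3d}

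Theorem~\ref{th:2d}(i) also holds for $d=3$, possibly with a larger $N_0(p)$, when at least two velocity components are positive. If the third one vanishes, data independent of the third variable reduce the scheme to \eqref{eq:2d}.

Otherwise \eqref{eq:2d} has a third reference variable $\zeta$, with coefficients $e_k>0$. The proof of Lemma~\ref{lem:local}, including the fact that $\psi\neq0$, applies unchanged with $Z_j=(\sigma+a_iL_\xi^*+e_kL_\zeta^*)/b_j$, and likewise in the other directions. If the statement were false, the compactness argument would thus give a positive family on $\mathbb{Z}^3$ with $a_i,b_j,e_k$ in a compact subset of $(0,\infty)$.

Take a datum $q(\xi,\eta)\succeq0$ in one cell $(i_0,j_0,0)$, and restrict $(i,j)$ to a finite rectangle with lower left corner $(i_0,j_0)$. Let ${\cal B}$ be the matrix of the 2D system \eqref{eq:2d} on this rectangle. It is block triangular, and its spectrum lies in $\re z>0$. The forward solution $u_k$ in the layer $k\geq1$ satisfies
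\[
 ({\cal B}/e_k+L_\zeta)u_k=\delta_-(\zeta)\,u_{k-1}|_{\zeta=1},\qquad\text{hence}\qquad u_k|_{\zeta=1}=R({\cal B}/e_k)\,u_{k-1}|_{\zeta=1}.
\]
In a basis in which ${\cal B}$ is triangular, the matrices $R({\cal B}/e_k)$ are triangular and uniformly bounded. By Lemma~\ref{lem:W}, the moduli of their diagonal entries are bounded by a constant less than $1$. After a diagonal rescaling of the basis they are uniform contractions, so $u_k\to0$ geometrically.

Integrating the scheme in $\zeta$ and summing over the layers with weights $1/e_k$, we find that $v=\sum_{k\geq0}e_k^{-1}\int_Iu_k\,d\zeta$ solves ${\cal B}v=2q/e_0$. The cell averages of $v$ are nonnegative. Since $q$ and the rectangle are arbitrary, the 2D family $(\sigma,a_i,b_j)$ is positive. This contradicts Proposition~\ref{pr:plane}.

\begin{thebibliography}{99}

\bibitem{FR26} B. Fanizza and F. Renac, Invariant domain preserving limiting of time explicit and time implicit discretizations for systems of conservation laws, arXiv:2605.08038 (2026).

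\bibitem{G13} G. J. Gassner, A skew-symmetric discontinuous Galerkin spectral element discretization and its relation to SBP-SAT finite difference methods, SIAM J. Sci. Comput. 35 (2013), A1233--A1253.

\bibitem{aug25} A high-order augmented basis positivity-preserving discontinuous Galerkin method for a linear hyperbolic equation, arXiv:2503.04039 (2025).

\bibitem{KG10} D. A. Kopriva and G. Gassner, On the quadrature and weak form choices in collocation type discontinuous Galerkin spectral element methods, J. Sci. Comput. 44 (2010), 136--155.

\bibitem{LCS18} D. Ling, J. Cheng and C.-W. Shu, Conservative high order positivity-preserving discontinuous Galerkin methods for linear hyperbolic and radiative transfer equations, J. Sci. Comput. 77 (2018), 1801--1831.

\bibitem{MRR} R. Milani, F. Renac and J. Ruel, Maximum principle preserving time implicit DGSEM for linear scalar hyperbolic conservation laws, arXiv:2310.19521 (2023).

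\bibitem{DLMF} NIST Digital Library of Mathematical Functions, \url{https://dlmf.nist.gov}.

\bibitem{QS18} T. Qin and C.-W. Shu, Implicit positivity-preserving high-order discontinuous Galerkin methods for conservation laws, SIAM J. Sci. Comput. 40 (2018), A81--A107.

\bibitem{R25} F. Renac, Maximum principle preserving and entropy stable time implicit DGSEM for nonlinear scalar conservation laws, ESAIM Math. Model. Numer. Anal. 59 (2025), 2583--2612.

\bibitem{Sz} G. Szeg\H{o}, Orthogonal Polynomials, 4th ed., American Mathematical Society, Providence, 1975.

\bibitem{VXX19} J. J. W. van der Vegt, Y. Xia and Y. Xu, Positivity preserving limiters for time-implicit higher order accurate discontinuous Galerkin discretizations, SIAM J. Sci. Comput. 41 (2019), A2037--A2063.

\bibitem{XS22} Z. Xu and C.-W. Shu, High order conservative positivity-preserving discontinuous Galerkin method for stationary hyperbolic equations, J. Comput. Phys. 466 (2022), 111410.

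\bibitem{ZS10} X. Zhang and C.-W. Shu, On maximum-principle-satisfying high order schemes for scalar conservation laws, J. Comput. Phys. 229 (2010), 3091--3120.

\end{thebibliography}

\end{document}
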